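\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[A density gap for MZ inequalities and interpolation]{A density gap for Marcinkiewicz-Zygmund inequalities and interpolation by spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical harmonics; Marcinkiewicz-Zygmund inequalities; Interpolation; Landau densities; Condition number; Hilbert transform}

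\begin{abstract}
We prove that on $\Sp^d$, $d\ge2$, the necessary density conditions for $L^p$ Marcinkiewicz-Zygmund and interpolating families are strict for every $1\le p\le\infty$. The relative distance to the critical density is at least $e^{-C\kappa}$, where $\kappa$ is the condition number and $C$ depends only on $d$. It is at least a power of $1/\kappa$ if $|1/p-1/2|>1/(2d)$. The estimates hold in each degree $L$, and show that Lagrange interpolation has condition number at least $c\log L$ for every choice of nodes, even in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\ge2$ and $\Sp^d\subset\R^{d+1}$ is the unit sphere, with geodesic distance $d(u,v)$ and surface measure $\sigma$. We write $B(u,r)$ for open caps, $\B(c,r)$ for open balls of $\R^d$, and $\|\cdot\|_p$ for the norm of $L^p(\sigma)$, $1\le p\le\infty$. The spherical harmonics of degree at most $L$ span the space $\Pi_L$ of restrictions to $\Sp^d$ of polynomials of degree at most $L$. Its dimension is
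$$\pi_L=\frac{d+2L}{d}\binom{d+L-1}{L}.$$

We need to keep track of the constants in the usual definitions. Given a finite set $Z\subset\Sp^d$ and weights $w_z>0$, put $\|a\|_Z=\|(w_za(z))_{z\in Z}\|_{\ell^p}$. We normalize the weights by requiring
\begin{equation}\label{upper}
\|Q\|_Z\le\|Q\|_p,\qquad Q\in\Pi_L.
\end{equation}

\begin{definition}
Let $L\ge1$ and $\kappa\ge1$. The set $Z$ is $\kappa$-\textbf{Marcinkiewicz-Zygmund} ($\kappa$-MZ) in degree $L$ if, for some weights satisfying \eqref{upper},
$$\|Q\|_p\le\kappa\|Q\|_Z,\qquad Q\in\Pi_L.$$
It is $\kappa$-\textbf{interpolating} in degree $L$ if, for some weights satisfying \eqref{upper}, every function $a$ on $Z$ is the restriction of some $Q\in\Pi_L$ with $\|Q\|_p\le\kappa\|a\|_Z$.

A triangular family $\cZ=\{\cZ(L)\}_{L\ge0}$ of finite sets is $L^p$-MZ, or $L^p$-interpolating, with \textbf{condition number} $\kappa$ if $\cZ(L)$ has the corresponding property in degree $L$ for all large $L$.
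\end{definition}

The families studied by J.~Marzo \cite{Ma} correspond to equal weights. An MZ family with constant $C_p$ in his sense has $\kappa=C_p^{2/p}$ for $p<\infty$. For interpolating families, \eqref{upper} and the control of the norm come from \cite[Corollary 4.6, Theorem 4.10 and its proof]{Ma}.

\begin{definition}
The lower and upper \textbf{densities} of $\cZ$ are
$$D^-(\cZ)=\liminf_{\alpha\to\infty}\liminf_{L\to\infty}\min_{u\in\Sp^d}\frac{\#(\cZ(L)\cap B(u,\frac{\alpha}{L+1}))}{\alpha^d},$$
$$D^+(\cZ)=\limsup_{\alpha\to\infty}\limsup_{L\to\infty}\max_{u\in\Sp^d}\frac{\#(\cZ(L)\cap B(u,\frac{\alpha}{L+1}))}{\alpha^d}.$$
\end{definition}

The main theorem of \cite{Ma}, an analogue of H.~Landau's conditions \cite{La}, gives $D^-\ge D_0$ for $L^p$-MZ families and $D^+\le D_0$ for $L^p$-interpolating ones, where
$$D_0=\frac{2}{d!\,d\sqrt\pi}\,\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)}.$$
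Our main result is that equality never occurs, with an explicit gap. Put
$$\gamma=d\Big|\frac1p-\frac12\Big|-\frac12 .$$

\begin{theorem}\label{main}
There is a constant $C$, depending only on $d$, with the following property. Let $1\le p\le\infty$, $\kappa\ge1$ and
\begin{equation}\label{eps}
\e=e^{-C\kappa},\qquad\text{or, if }\gamma>0,\qquad\e=(C\kappa)^{-3d/\gamma}.
\end{equation}
Every $L^p$-MZ family with condition number $\kappa$ satisfies
$$D^-(\cZ)\ge(1+\e)D_0,$$
and every $L^p$-interpolating family with condition number $\kappa$ satisfies
$$D^+(\cZ)\le(1-\e)D_0.$$
\end{theorem}

In particular $D^->D_0$ for the uniformly separated MZ subfamily in \cite[Theorem 1.6]{Ma}. The restriction $d\ge2$ is needed: on the circle the roots of unity have critical density and are both MZ and interpolating for $1<p<\infty$.

Theorem \ref{main} is the limit form of an estimate for a single degree and a single cap. Let $\mu_L=\pi_L\,\sigma/\sigma(\Sp^d)$.

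\begin{theorem}\label{local}
Let $\e$ be as in \eqref{eps}, and let $B$ be a cap of radius $r\le\pi$ with $rL\ge\e^{-6d-9}$. If $Z$ is $\kappa$-MZ in degree $L$, then $\#(Z\cap B)\ge(1+\e)\mu_L(B)$. If $Z$ is $\kappa$-interpolating in degree $L$, then $\#(Z\cap B)\le(1-\e)\mu_L(B)$.
\end{theorem}

\begin{corollary}\label{faber}
Let $1\le p\le\infty$ and $t\ge0$. If $Z$ is $\kappa$-MZ or $\kappa$-interpolating in degree $L$ and $|\#Z-\pi_L|\le t\pi_L$, then
$$\kappa\ge c\log\min\{L,1/t\},$$
where $c>0$ depends only on $d$.
\end{corollary}

For example, take any $\pi_L$ points $z_j$ and an orthonormal basis $Y_k$ of $\Pi_L$. The matrix $(Y_k(z_j))$ has spectral condition number at least $c\log L$, however its rows are rescaled.

The gap has to depend on $\kappa$. This follows from the work of J.~Marzo and J.~Ortega-Cerd\`a on Fekete points \cite{MO}. Following the constants in their construction gives the next statement.

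\begin{proposition}\label{fekete}
Let $1\le p\le\infty$ and $0<t\le1/3$. There are an $L^p$-MZ family with $D^\pm=(1+t)^dD_0$ and an $L^p$-interpolating family with $D^\pm=(1-t)^dD_0$, both with condition number $C_{d,p}\,t^{-d}$.
\end{proposition}

So $D^->D_0$ and $D^+<D_0$ are the best density bounds that do not involve $\kappa$. When $\gamma>0$, the optimal gap lies between two powers of $1/\kappa$. When $\gamma\le0$, and in particular for $p=2$, we do not know whether the exponential in \eqref{eps} is of the right order.

We now describe the earlier work. The non-strict conditions were extended to compact manifolds by J.~Ortega-Cerd\`a and B.~Pridhnani \cite{OP}. Families that are both MZ and interpolating were excluded for $p\ne2$ in \cite[Theorem 1.7]{Ma}, by means of C.~Fefferman's theorem on the ball multiplier \cite{F}. The Euclidean counterpart of the case $p=2$ asks for a Riesz basis of exponentials on a ball. G.~Kozma, S.~Nitzan and A.~Olevskii \cite{KNO} bounded from below the constant of such a basis on the disk. Recently Z.~Wan \cite{W} and J.~Ortega-Cerd\`a \cite{O} proved, independently, that there is no such basis.

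From their theorem X.~Huang \cite{H} deduced that weighted $L^2$-MZ arrays with fixed bounds, for polynomials on a solid ball, need a fixed proportion of extra nodes. An appendix of that paper treats spherical harmonics. Thus the qualitative impossibility of critical $L^2$ sampling is known, through a passage to a limiting Riesz basis. What we add is the rate, the whole range of $p$ for both problems, and the estimate in each degree and each cap. Our proof does not use the results of \cite{F,H,O,W}.

We transfer the problem to a large torus, where we consider two families of $n$ unit balls of frequencies that turn around a small fixed ball. This configuration is taken from Wan \cite{W}, who builds on \cite{KNO} and combines it with a covering argument in Hilbert space. We replace that argument by two observations. First, near the critical density a dimension count gives one function that can be interpolated exactly from all $n$ balls of a family. Second, the forward and backward logarithmic averages along the family differ by a Hilbert transform divided by $\log n$. The power bound comes instead from averaging a projection over a group, as in W.~Rudin \cite{R} and \cite[Section 5]{Ma}.

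Section \ref{SecHarm} collects what we need about spherical harmonics. In Section \ref{SecAv} we construct the averaging operators, and in Section \ref{SecTorus} we obtain the gap on the torus. Section \ref{SecFek} contains the proof of Proposition \ref{fekete}. In Section \ref{SecProofs} we derive the main results from two transference lemmas.

The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$ unless we say otherwise.

\section{Spherical Harmonics}\label{SecHarm}

Let $\nu=(2\pi)^{-d}|\B(0,1)|<1$. From $|\B(0,1)|\,\sigma(\Sp^d)=2(2\pi)^d/d!$ we get
\begin{equation}\label{weyl}
\frac{\pi_L}{\sigma(\Sp^d)}=\nu L^d(1+O(1/L)),\qquad D_0=\nu\,|\B(0,1)|.
\end{equation}
By Bernstein's inequality on great circles, any $Q\in\Pi_L$ satisfies $|Q|\ge\|Q\|_\infty/2$ on some cap of radius $1/(2L)$. Hence
\begin{equation}\label{nik}
\|Q\|_\infty\lesssim L^{d/p}\|Q\|_p.
\end{equation}

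To localize we use Jackson's kernels. For an integer $m\ge1$ let $k=\lfloor m/(4d)\rfloor+1$ and
$$J_m(u,v)=\Big(\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\Big)^{8d},\qquad\theta=d(u,v).$$
This function belongs to $\Pi_m$ in each variable, $J_m(u,u)=1$, and
\begin{equation}\label{jack}
0\le J_m(u,v)\lesssim(1+m\theta)^{-8d},\qquad J_m(u,v)\gtrsim1\ \text{ if }\theta\le1/m.
\end{equation}
Taking $Q=J_L(\cdot,u)$ in \eqref{upper} gives a local bound for the weights:
\begin{equation}\label{weights}
\big\|(L^{d/p}w_z)_{z\in Z\cap B(u,1/L)}\big\|_{\ell^p}\lesssim1,\qquad u\in\Sp^d.
\end{equation}

We use normal coordinates at the pole $o=(0,\dots,0,1)$, dilated by $\lambda>0$:
$$\Phi(x)=\Phi_\lambda(x)=\Big(\frac{x}{|x|}\sin\frac{|x|}\lambda,\ \cos\frac{|x|}\lambda\Big),\qquad x\in\R^d.$$
On $\B(0,\lambda)$ we have $\lambda\,d(\Phi(x),\Phi(y))\sim|x-y|$. There the Jacobian of $\Phi$ is comparable to $\lambda^{-d}$ and equals $\lambda^{-d}(1+O(|x|^2/\lambda^2))$.

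\begin{lemma}\label{chart}
{\rm(a)} If $Q\in\Pi_L$, the Fourier transform of the bounded function $Q\circ\Phi$ is supported in $\{|\xi|\le L/\lambda\}$.

{\rm(b)} If $\lambda$ is an integer and $|\xi|\le1$, there is $G_\xi\in\Pi_\lambda$ with $|G_\xi|\le1$ on $\Sp^d$ and
$$|G_\xi(\Phi(x))-e^{i\xi\cdot x}|\lesssim|x|^2/\lambda.$$
\end{lemma}

\begin{proof}
The Fourier transforms of $\cos|x|$ and $\sin|x|/|x|$ are supported in the closed unit ball; this is the finite speed of propagation for the wave equation. The same then holds for $x_j\sin|x|/|x|$. So the coordinates of $\Phi$ are bounded functions with spectrum in $\{|\xi|\le1/\lambda\}$, and (a) follows by taking products.

For (b), write $y=(y',y_{d+1})$ and take $G_\xi(y)=(y_{d+1}+i\xi\cdot y')^\lambda$. At $y=\Phi(x)$ the numbers $y_{d+1}+i\xi\cdot y'$ and $e^{i\xi\cdot x/\lambda}$ lie in the closed unit disk, and both equal $1+i\xi\cdot x/\lambda+O(|x|^2/\lambda^2)$. Now use $|a^\lambda-b^\lambda|\le\lambda|a-b|$.
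\end{proof}

\section{Averaging Operators}\label{SecAv}

Fix an integer $M\ge1$ and let $K=[-M/2,M/2)^d$. Let $\T$ be the space of finite sums $\sum a_\xi e^{i\xi\cdot x}$ with $\xi\in\frac{2\pi}M\Z^d$. We give it the norm $\|\cdot\|$ of $L^p(K)$ and the pairing $\langle F,G\rangle=\int_KF\overline G$. The sums with frequencies in $\Omega\subset\R^d$ form the subspace $\T(\Omega)$. Counting lattice points, for all $c\in\R^d$ and $\delta>0$,
\begin{equation}\label{count}
\dim\T(\B(c,1))=\nu M^d+O(M^{d-1}),\qquad\dim\T(\B(0,\delta))\gtrsim(\delta M)^d.
\end{equation}
We also fix a Schwartz function $\psi$ whose transform $\hat\psi(\xi)=\int\psi(x)e^{-i\xi\cdot x}dx$ equals $1$ on $\B(0,1/2)$ and is supported in $\B(0,1)$.

We use two classical forms of M.~Riesz's theorem on the Hilbert transform (see \cite{CW} for the transference from the line). For $5/4\le p\le5$, the following operators have norms bounded by an absolute constant:
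\begin{itemize}
\item the projection of $\T$ onto $\T(\{\xi:\xi\cdot\omega>0\})$, for any $\omega\in\R^d$;
\item the map $(a_j)\mapsto\big(\sum_{1\le|s|<n/4}a_{j-s}/s\big)$ on $\ell^p(\Z/n\Z)$, for any $n$.
\end{itemize}

Let $n\ge5$ and $\delta=n^{-2}$. For $j\in\Z/n\Z$ put
$$\omega_j=\big(\cos\tfrac{2\pi j}n,\sin\tfrac{2\pi j}n,0,\dots,0\big),\qquad\Omega_j^\pm=\B((1\pm\delta)\omega_j,1).$$
Note that $\B(0,\delta)\subset\Omega_j^-\setminus\Omega_j^+$ for every $j$. On $\T^n$ we use the norm $\|g\|=(\sum_j\|g_j\|^p)^{1/p}$, and we set
$$\Y^\pm=\{g\in\T^n:\ g_j\in\T(\Omega_j^\pm)\text{ for all }j\}.$$

\begin{proposition}\label{AH}
Let $5/4\le p\le5$. There are linear operators $A$ and $H$ on $\T^n$ such that $A$ is a convex combination of cyclic shifts of the index $j$, and
$$H\Y^-\subset\Y^-,\qquad H\Y^+\subset\Y^+\cap\Y^-,\qquad\|A-H\|\lesssim\frac1{\log n}.$$
\end{proposition}

\begin{proof}
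Let $k=\sum_{1\le s<n/4}1/s\sim\log n$ and
$$(A_\pm g)_j=\frac1k\sum_{1\le s<n/4}\frac{g_{j\mp s}}s.$$
By the second form of Riesz's theorem and Fubini's theorem, $\|A_+-A_-\|\lesssim1/k$.

Let $\omega_j^\perp=(-\sin\frac{2\pi j}n,\cos\frac{2\pi j}n,0,\dots,0)$. Let $(Pg)_j$ be the part of $g_j$ with frequencies in $\{\xi\cdot\omega_j>0\}$, and $(Tg)_j$ the part with frequencies in $\{\xi\cdot\omega_j^\perp>0\}$. Then $\|P\|,\|T\|\lesssim1$. Define $A=A_+$ and
\begin{equation}\label{defH}
H=\big[TA_++(I-T)A_-\big]P+\big[A_+T+A_-(I-T)\big](I-P).
\end{equation}
The norm estimate follows from the identity
$$A-H=(I-T)(A_+-A_-)P+(A_+-A_-)(I-T)(I-P).$$

The operator $H$ changes the index of a term but not its frequency. Suppose that the frequency $\xi$ of $g_i$ contributes to $(Hg)_j$. Then $j=i\pm s$ with $t=2\pi s/n\in[2\pi/n,\pi/2)$. If $\xi\cdot\omega_i>0$, the contribution comes from the first term of \eqref{defH}. There the sign $\pm$ is determined by the sign of $\xi\cdot\omega_j^\perp$, and
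$$\xi\cdot\omega_i=\cos t\ \xi\cdot\omega_j-\sin t\ |\xi\cdot\omega_j^\perp|.$$
Therefore
\begin{equation}\label{gain}
0<\xi\cdot\omega_i\le\cos(2\pi/n)\ \xi\cdot\omega_j.
\end{equation}
If $\xi\cdot\omega_i\le0$, the contribution comes from the second term. Now the sign is determined by that of $\xi\cdot\omega_i^\perp$, and
$$\xi\cdot\omega_j=\cos t\ \xi\cdot\omega_i+\sin t\ |\xi\cdot\omega_i^\perp|.$$
In both cases $\xi\cdot\omega_j\ge\xi\cdot\omega_i$. Since
\begin{equation}\label{ball}
\xi\in\B(\rho\omega_j,1)\iff|\xi|^2+\rho^2-1<2\rho\,\xi\cdot\omega_j,
\end{equation}
the operator $H$ preserves both $\Y^-$ and $\Y^+$.

Finally, suppose that $\xi\in\Omega_i^+$. By \eqref{ball}, $|\xi|^2<2(1+\delta)\,\xi\cdot\omega_i$, so \eqref{gain} applies. As $\cos(2\pi/n)\le1-8\delta$, we get $|\xi|^2<2(1-\delta)\,\xi\cdot\omega_j$, and thus $\xi\in\Omega_j^-$.
\end{proof}

\section{Sampling and interpolation on the torus}\label{SecTorus}

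A sampling operator will enter only through its kernel.

\begin{definition}
Let $E\subset\T$ be a subspace of finite codimension $N$, and let $\Omega$ range over the balls $\B(c,1)$ with $|c|\le2$. We call $E$ $\kappa$-\textbf{sampling} if, for all such $\Omega$, we have $\|g\|\le\kappa\|F\|$ whenever $g\in\T(\Omega)$ and $F-g\in E$. We call $E$ $\kappa$-\textbf{interpolating} if, for all such $\Omega$ and all $F\in\T$, there is $g\in\T(\Omega)$ with $F-g\in E$ and $\|g\|\le\kappa\|F\|$.
\end{definition}

For the rest of this section $E$ has one of these two properties, with $\kappa\ge1$, and
$$\Delta=\max_\Omega|N-\dim\T(\Omega)|.$$
In the sampling case $E\cap\T(\Omega)=\{0\}$, so $E+\T(\Omega)$ has codimension $N-\dim\T(\Omega)\in[0,\Delta]$. In the interpolating case $E+\T(\Omega)=\T$, so $E\cap\T(\Omega)$ has dimension $\dim\T(\Omega)-N\in[0,\Delta]$.

\begin{proposition}\label{logprop}
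Let $5/4\le p\le5$, $n\ge5$ and $\delta=n^{-2}$. If $n\Delta<\dim\T(\B(0,\delta/2))$, then $\log n\lesssim\kappa$.
\end{proposition}

\begin{proof}
Take $A$ and $H$ from Proposition \ref{AH} and put $\theta=\|A-H\|$. It suffices to show that $\kappa\theta\gtrsim1$. Let $\Psi$ be the multiplier $\hat\psi(\xi/\delta)$, acting on each component of $\T^n$. Its norm is at most $\|\psi\|_1$. Note also that $A$ preserves $E^n$.

\emph{Sampling.} For each $j$, the requirement $f\in E+\T(\Omega_j^+)$ imposes at most $\Delta$ linear conditions. Hence there are $0\ne f\in\T(\B(0,\delta/2))$ and $g\in\Y^+$ with $f-g_j\in E$ for all $j$. Let $\mathbf f=(f,\dots,f)\in\Y^-$. Since $A\mathbf f=\mathbf f$, the vectors $\mathbf f$, $g$ and $Ag$ are congruent modulo $E^n$. So both
$$\mathbf f-Hg\in\Y^-\qquad\text{and}\qquad g-Hg\in\Y^+$$
are congruent to $(A-H)g$. By the sampling property, each has norm at most $\kappa\theta\|g\|$. Moreover $\Psi\mathbf f=\mathbf f$ and $\Psi g=0$, so $\mathbf f\ne g$ and $g=(\Psi-I)(\mathbf f-g)$. Therefore
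$$0<\|\mathbf f-g\|\le2\kappa\theta\|g\|\lesssim\kappa\theta\|\mathbf f-g\|.$$

\emph{Interpolation.} Choose $0\ne f\in\T(\B(0,\delta/2))$ orthogonal to the $n$ spaces $E\cap\T(\Omega_j^-)$. Define $\ell(F)=\sum_j\langle F_j,f\rangle$ for $F\in\T^n$. Then $\ell A=\ell\Psi=\ell$, and $\ell$ vanishes on $\Y^+$ and on $E^n\cap\Y^-$. As $\T^n=E^n+\Y^-$, there is a linear functional $u\neq0$ that vanishes on $E^n$ and agrees with $\ell$ on $\Y^-$.

By the interpolating property, any functional $\varphi$ vanishing on $E^n$ satisfies
\begin{equation}\label{dual}
\|\varphi\|\le\kappa\,\big\|\varphi|_{\Y^\pm}\big\|<\infty
\end{equation}
for both signs. This applies to $u$, $uA$ and $u(I-A)$. The range of $\Psi$ lies in $\Y^-$, so $\ell=u\Psi$ and $\|\ell\|\lesssim\|u\|$.

On $\Y^+$ we have $uH=\ell H=0$, and hence $uA=u(A-H)$. On $\Y^-$ we have $(u-\ell)(I-H)=0$, and hence
$$u(I-A)=(u-\ell)(I-A)=(u-\ell)(H-A).$$
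Using \eqref{dual} once with each sign,
$$0<\|u\|\le\|uA\|+\|u(I-A)\|\le\kappa\theta\big(\|u\|+\|u-\ell\|\big)\lesssim\kappa\theta\|u\|.$$
This proves the proposition.
\end{proof}

The next result covers the remaining exponents. It uses the classical lower bound of Il'in and Babenko for the spherical Lebesgue constants (see \cite{Li}):
\begin{equation}\label{leb}
\int_{[0,2\pi]^d}\Big|\sum_{m\in\Z^d,\ |m|<R}e^{im\cdot y}\Big|\,dy\gtrsim R^{(d-1)/2},\qquad R\ge1.
\end{equation}

\begin{proposition}\label{powprop}
Let $1\le p\le\infty$. Let $R\ge1$ be such that $R^2-\frac12$ is an integer, and let $\delta=1/(12R^2)$. If $M\ge100R^3$ and $(5R)^d\Delta<\dim\T(\B(0,\delta/2))$, then $R^\gamma\lesssim\kappa$.
\end{proposition}

\begin{proof}
Let $\Omega=\B(0,1)$. There are at most $(5R)^d$ points $m\in\Z^d$ with $|m|\le2R$. For each of them $\big||m|^2-R^2\big|\ge\frac12$, so $\big||m|/R-1\big|\ge2\delta$. Choose $h\in\frac{2\pi}M\Z$ with $|h-1/R|\le\pi/M$. Then $\B(hm,\delta)$ is contained in $\Omega$ if $|m|<R$, and is disjoint from $\Omega$ if $R<|m|\le2R$.

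Put $e_m(x)=e^{ihm\cdot x}$ and let $\Psi_m$ be the multiplier $\hat\psi((\xi-hm)/\delta)$. By Poisson's formula, the operator $\Psi^y=\sum_{m\in\Z^d}e^{-im\cdot y}\Psi_m$ is the convolution with a measure of total variation
$$(2\pi\delta/h)^d\sum_{l\in\Z^d}\big|\psi\big(\delta(y+2\pi l)/h\big)\big|\lesssim1,$$
because $\delta\le h$. Below, $y$ and $y'$ range over $(\R/2\pi\Z)^d$, with its probability measure. Let $q(y)=\sum_{|m|\le2R}a_me^{im\cdot y}$ be arbitrary, and let $q_R$ be the part of this sum with $|m|<R$.

\emph{Sampling.} Counting conditions as before, we find $0\ne f\in\T(\B(0,\delta/2))$ and $g_m\in\T(\Omega)$ with $fe_m-g_m\in E$ for all $|m|\le2R$. For $|m|<R$ we take $g_m=fe_m$. Thus $\Psi_mg_m=fe_m$ if $|m|<R$, and $\Psi_mg_m=0$ otherwise. The function $G_y=\sum a_me^{im\cdot y}g_m$ is congruent modulo $E$ to $f(x)q(hx+y)$. Hence
$$\int\|G_y\|\,dy\le\kappa\int\|f\,q(h\cdot+y)\|\,dy\le\kappa\|f\|\,\|q\|_{L^p}.$$
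On the other hand,
$$\int(\Psi^yG_{y+y'})(x)\,dy=f(x)\,q_R(hx+y').$$
Taking the $L^p$ norm in $x$ and then in $y'$ gives $\|q_R\|_{L^p}\lesssim\kappa\|q\|_{L^p}$.

\emph{Interpolation.} Choose $0\ne f\in\T(\B(0,\delta/2))$ such that $fe_m$ is orthogonal to $E\cap\T(\Omega)$ for all $|m|\le2R$. Let $u_m$ be the functional that vanishes on $E$ and equals $\langle\cdot,fe_m\rangle$ on $\T(\Omega)$. Then $u_m\Psi_m=\langle\cdot,fe_m\rangle$ on $\T$ if $|m|<R$, and $u_m=0$ otherwise. Put $U_y=\sum\overline{a_m}e^{-im\cdot y}u_m$ and let $p'$ be the conjugate exponent. We have
$$\|U_y\|\le\kappa\|f\,q(h\cdot+y)\|_{L^{p'}(K)},\qquad\int U_{y+y'}\Psi^{-y}\,dy=\langle\,\cdot\,,f\,q_R(h\cdot+y')\rangle,$$
the inequality being obtained as in \eqref{dual}. Taking norms gives $\|q_R\|_{L^{p'}}\lesssim\kappa\|q\|_{L^{p'}}$.

To finish, let $V(y)=\sum_m\hat\psi(m/(2R))e^{im\cdot y}$, so that $\|V\|_{L^s}\lesssim R^{d-d/s}$ for $1\le s\le\infty$. Convolution with $V$ removes the frequencies with $|m|>2R$ and keeps those with $|m|<R$. So in either case the spherical partial sum of radius $R$ has norm $\lesssim\kappa$ on all of $L^p$ or on all of $L^{p'}$, and by duality on both. Apply it to $V$, with $s=\min\{p,p'\}$. By \eqref{leb} we get $R^{(d-1)/2}\lesssim\kappa R^{d-d/s}$, which is the claim.
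\end{proof}

\begin{corollary}\label{torus}
There is $C_1\ge1$, depending only on $d$, such that the following holds for $1\le p\le\infty$. Let $\e_1=e^{-C_1\kappa}$ or, if $\gamma>0$, $\e_1=(C_1\kappa)^{-3d/\gamma}$, and let $M\ge\e_1^{-2}$. Then $N\ge(\nu+\e_1)M^d$ if $E$ is $\kappa$-sampling, and $N\le(\nu-\e_1)M^d$ if $E$ is $\kappa$-interpolating.
\end{corollary}

\begin{proof}
Let $C'$ be a large constant depending on $d$. If $5/4\le p\le5$, the conclusion of Proposition \ref{logprop} fails for $n=\lceil e^{C'\kappa}\rceil$. By \eqref{count}, $\Delta\gtrsim n^{-2d-1}M^d$. If $\gamma>0$, the conclusion of Proposition \ref{powprop} fails for an admissible $R\sim(C'\kappa)^{1/\gamma}$. So $\Delta\gtrsim R^{-3d}M^d$, provided that $M\ge100R^3$. For $p\notin[5/4,5]$ we have $\gamma\ge1/10$, and hence $R\lesssim\kappa^{10}$.

Recall that $3d/\gamma\ge1$ when $\gamma>0$. For $C_1$ large, these bounds therefore give $\Delta\ge2\e_1M^d$ in all cases, and the condition $M\ge100R^3$ holds whenever it is used. The error term in \eqref{count} is then at most $\e_1M^d$. Since the sign of $N-\dim\T(\Omega)$ is known, the corollary follows.
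\end{proof}

\section{There is no gap independent of the condition number}\label{SecFek}

\begin{proof}[Proof of Proposition \ref{fekete}]
We follow \cite{MO}. In this proof the constants may depend on $p$. Let $\cF(n)$ be a set of Fekete points, that is, $\pi_n$ points that maximize the modulus of the interpolation determinant of $\Pi_n$. Its Lagrange polynomials satisfy $|\ell_z|\le1$. By Bernstein's inequality the points are $1/n$-separated.

Let $1\le m\le n$. For $Q\in\Pi_n$, Lagrange's formula on $\cF(n+m)$, applied to $Q\,J_m(u,\cdot)$ and evaluated at $u$, gives
$$Q(u)=\sum_{z\in\cF(n+m)}Q(z)\,J_m(u,z)\,\ell_z(u).$$
Likewise, given data $a$ on $\cF(n)$, the polynomial $\sum_{z\in\cF(n)}a(z)J_m(\cdot,z)\ell_z\in\Pi_{n+m}$ interpolates $a$. In both formulas, \eqref{jack} and the separation give
$$\sum_zJ_m(u,z)\lesssim(n/m)^d,\qquad\int J_m(u,z)\,d\sigma(u)\lesssim m^{-d}.$$
By Schur's test, both sums define operators from $\ell^p$ to $L^p$ of norm $\lesssim(n/m)^dn^{-d/p}$. The separation also gives \eqref{upper}, with equal weights $w_z\sim n^{-d/p}$ \cite[Corollary 4.6]{Ma}. So $\cF(n+m)$ is $\kappa$-MZ in degree $n$, and $\cF(n)$ is $\kappa$-interpolating in degree $n+m$, with $\kappa\lesssim(n/m)^d$.

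The family $\{\cF(n)\}$ has $D^-=D^+=D_0$ \cite{MO}. This also follows from the last paragraph and Theorem \ref{local}, by taking $m/n$ small. Hence the families $\cZ(L)=\cF(L\pm\lceil tL\rceil)$ have the required properties.
\end{proof}

\section{Proofs}\label{SecProofs}

Two lemmas take us from the sphere to the torus. Their parameters satisfy
\begin{equation}\label{param}
1/\eta\in\mathbb N,\qquad\eta\kappa\le c_0,\qquad M=\eta^{-3},\qquad L\ge M^{2d+3}.
\end{equation}
Here $c_0>0$ is small, $C_2\ge1$ below is large, and both depend only on $d$. We write $K_j=(1-j\eta)K$ for $0\le j\le3$. The distance from $K_{j+1}$ to the complement of $K_j$ is $\eta^{-2}/2$.

\begin{lemma}\label{lemMZ}
Assume \eqref{param}. Let $Z$ be $\kappa$-MZ in degree $L$, and let $\lambda=\lfloor(1-\eta)L\rfloor$. Then $\T$ has a $C_2\kappa$-sampling subspace of codimension at most $\#(Z\cap\Phi(K))+O(\eta M^d)$.
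\end{lemma}

\begin{lemma}\label{lemInt}
Assume \eqref{param}. Let $Z$ be $\kappa$-interpolating in degree $L$, and let $\lambda=(1+\eta)L$. Then $\T$ has a $C_2\kappa$-interpolating subspace of codimension $\#(Z\cap\Phi(K_2))$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\e_1$ be given by Corollary \ref{torus}, with $C_2\kappa$ in place of $\kappa$, in the form that corresponds to the choice in \eqref{eps}. Note that $\e_1\le1/\kappa$. Put $\eta=1/\lceil C_3/\e_1\rceil$, with $C_3$ large depending on $d$, and $M=\eta^{-3}$. Choose $C$ in \eqref{eps} so large that $\e\le\eta/\pi$. The hypothesis on $r$ then gives \eqref{param}, and also $M/L\le\eta r$.

Let $U=\Phi(K)$ in the MZ case and $U=\Phi(K_2)$ in the interpolating case. By \eqref{weyl}, $\mu_L(U)=\nu M^d(1+O(\eta))$. The assumptions on $Z$ are invariant under rotations. So the two lemmas and Corollary \ref{torus} give
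\begin{equation}\label{cube}
\pm\Big(\frac{\#(Z\cap\rho U)}{\mu_L(U)}-1\Big)\ge\e_1-O(\eta),\qquad\rho\in SO(d+1),
\end{equation}
with the sign $+$ in the MZ case and $-$ in the other.

Let $B=B(u,r)$. We have $U\subset B(o,s)$ for some $s\lesssim M/L\le\eta r$. For Haar probability measure, the set of $\rho$ such that $\rho U$ contains a given point has measure $\sigma(U)/\sigma(\Sp^d)$. Therefore
$$\int_{\rho o\in B(u,r-s)}\#(Z\cap\rho U)\,d\rho\le\frac{\sigma(U)}{\sigma(\Sp^d)}\,\#(Z\cap B)\le\int_{\rho o\in B(u,r+s)}\#(Z\cap\rho U)\,d\rho.$$
Since $\sigma(B(u,r\pm s))=(1+O(\eta))\sigma(B)$, inequality \eqref{cube} holds with $B$ in place of $\rho U$ and $U$. For $C_3$ large, its right side is at least $\e_1/2\ge\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{faber}]
For fixed $\alpha>\e^{-6d-9}$ and large $L$, Theorem \ref{local} applies to all caps $B$ of radius $\alpha/(L+1)$. By \eqref{weyl}, $\mu_L(B)\to D_0\alpha^d$. This proves Theorem \ref{main}.

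For the corollary, take $\e=e^{-C\kappa}$ and a cap of radius $\pi$ that contains $Z$. By Theorem \ref{local}, either $\pi L<\e^{-6d-9}$ or $t\ge\e$.
\end{proof}

It remains to prove the lemmas. For $z\in Z$ put $\tilde w_z=L^{d/p}w_z$. If $z\in\Phi(K)$, let $x_z\in K$ be its preimage. Divide $K$ into $M^d$ unit cubes $I$. By \eqref{weights}, any bounded function $F$ on $K$ satisfies
\begin{equation}\label{amalgam}
\big\|(\tilde w_zF(x_z))_{z\in Z\cap\Phi(K)}\big\|_{\ell^p}\lesssim\big\|(\sup\nolimits_I|F|)_I\big\|_{\ell^p}\le M^d\sup_K|F|.
\end{equation}
Fix a Schwartz function $v$ such that $\hat v=1$ on $\B(0,3)$ and $\hat v$ is supported in $\B(0,\pi)$. Then $v*g=g$ for $g\in\T(\B(c,1))$, $|c|\le2$. The function $v^*(x)=\sup_{|y|\le\sqrt d}|v(x+y)|$ is integrable, and $\sup_I|v*F|\le\inf_Iv^**|F|$. Hence
\begin{equation}\label{bessel}
\big\|(\sup\nolimits_I|v*F|)_I\big\|_{\ell^p}\lesssim\|F\|,\qquad F\in\T.
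\end{equation}

\begin{proof}[Proof of Lemma \ref{lemMZ}]
Near the boundary of $K$ we add the points of $Y=\Z^d\cap(K\setminus K_3)$. There are $O(\eta M^d)$ of them. Define
$$SF=\Big(\big(\tilde w_z(v*F)(x_z)\big)_{z\in Z\cap\Phi(K)},\ \big((v*F)(y)\big)_{y\in Y}\Big),\qquad E=\ker S.$$
The codimension of $E$ is as stated, and $\|SF\|_{\ell^p}\lesssim\|F\|$ by \eqref{amalgam} and \eqref{bessel}. So it suffices to show that $1\lesssim\kappa\|Sg\|_{\ell^p}$ whenever $g\in\T(\B(c,1))$, $|c|\le2$ and $\|g\|=1$. Write
$$e^{-ic\cdot x}g(x)=\sum a_\xi e^{i\xi\cdot x},\qquad|\xi|<1.$$
Then $|a_\xi|\le1$, so $|g|\le\sum|a_\xi|\lesssim M^d$.

We first estimate $g$ near the boundary. Poisson's formula gives $g(x)=\sum_{y\in\Z^d}g(y)v(x-y)$. For $x\in K\setminus K_2$, the points $y\notin Y+M\Z^d$ are at distance at least $\eta^{-2}/2$ from $x$. By the rapid decay of $v$, their total contribution is $O(\eta M^{-d})$. Applying Schur's test to the other terms,
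\begin{equation}\label{seam}
\|g\|_{L^p(K\setminus K_2)}\lesssim\|Sg\|_{\ell^p}+\eta.
\end{equation}

For the interior, let $G=\sum a_\xi G_\xi\in\Pi_\lambda$. By Lemma \ref{chart}(b) and \eqref{param},
\begin{equation}\label{approx}
\|G\|_\infty\lesssim M^d,\qquad|G(\Phi(x))-e^{-ic\cdot x}g(x)|\lesssim M^{d+2}/L\le\eta M^{-d}\quad(x\in K).
\end{equation}
Let $m=L-\lambda\ge\eta L$ and
$$W(u)=\int_{\Phi(K_1)}J_m(u,u')\,d\sigma(u')\Big/\int_{\Sp^d}J_m(o,u')\,d\sigma(u').$$
Then $GW\in\Pi_L$ and $0\le W\le1$. By \eqref{jack}, the proportion of the integral of $J_m(u,\cdot)$ that lies outside $B(u,t)$ is $O((mt)^{-7d})$. Hence $W\ge1-O(\eta^{7d})\ge1/2$ on $\Phi(K_2)$.

If $u\notin\Phi(K)$, then $L\,d(u,o)\ge M/2$ and $d(u,\Phi(K_1))\gtrsim\eta\,d(u,o)$. So $W(u)\lesssim(\eta^2L\,d(u,o))^{-7d}$. We cover the sphere by caps of radius $1/L$ with bounded overlap, and use \eqref{weights} on each of them. This gives
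$$\big\|(\tilde w_zG(z)W(z))_{z\in Z\setminus\Phi(K)}\big\|_{\ell^p}\lesssim M^d\cdot\eta^{-14d}M^{-6d}=\eta^d.$$
Together with \eqref{amalgam} and \eqref{approx}, it follows that $L^{d/p}\|GW\|_Z\lesssim\|Sg\|_{\ell^p}+\eta$. By \eqref{approx} and the MZ inequality,
$$\|g\|_{L^p(K_2)}\lesssim L^{d/p}\|GW\|_p+\eta\lesssim\kappa\|Sg\|_{\ell^p}+\kappa\eta.$$
Adding \eqref{seam} we get $1\lesssim\kappa\|Sg\|_{\ell^p}+\kappa\eta$. The last term is absorbed if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemInt}]
This time let
$$SF=\big(\tilde w_z(v*F)(x_z)\big)_{z\in Z\cap\Phi(K_2)},\qquad E=\ker S.$$
Again $\|SF\|_{\ell^p}\lesssim\|F\|$. So it suffices to solve $Sg=a$, for any $a$ and any $|c|\le2$, with $g\in\T(\B(c,1))$ and $\|g\|\lesssim\kappa\|a\|_{\ell^p}$.

Let $\|a\|_{\ell^p}=1$. By hypothesis there is $Q\in\Pi_L$ with $L^{d/p}\|Q\|_p\le\kappa$, such that $\tilde w_zQ(z)=e^{-ic\cdot x_z}a_z$ on $Z\cap\Phi(K_2)$ and $Q=0$ on the rest of $Z$. By \eqref{nik}, $\|Q\|_\infty\lesssim\kappa$.

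Let $\phi$ be the convolution of the indicator function of $K_1$ with $(\eta/2)^d\psi(\eta x/2)$. It is a Schwartz function with spectrum in $\B(0,\eta/2)$, and $|\phi|\lesssim1$. The rapid decay of $\psi$ gives
$$|1-\phi(x)|\lesssim\eta M^{-d}\quad(x\in K_2),\qquad\sum_{0\ne l\in\Z^d}|\phi(x+Ml)|\lesssim\eta M^{-d}\quad(x\in K).$$
Put
$$F(x)=e^{ic\cdot x}\,Q(\Phi(x))\,\phi(x),\qquad g(x)=\sum_{l\in\Z^d}F(x+Ml).$$
Since $\frac1{1+\eta}+\frac\eta2<1$, Lemma \ref{chart}(a) shows that $\hat F$ is supported in $\B(c,1)$. Hence $g\in\T(\B(c,1))$. The bounds for $Q$ and $\phi$, together with \eqref{amalgam}, give
$$\|g\|\lesssim L^{d/p}\|Q\|_p+\kappa\eta\lesssim\kappa,\qquad\|Sg-a\|_{\ell^p}\lesssim\kappa\eta.$$
If $c_0$ is small, then $\|Sg-a\|_{\ell^p}\le1/2$. We repeat the construction with $a-Sg$, and so on. The resulting series converges geometrically in $\T(\B(c,1))$ to an exact solution of norm $\lesssim\kappa$.
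\end{proof}

\end{document}
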